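# Limit cycles of quadratic systems near hyperbolic hemicycles and their period annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the individual and simultaneous cyclicity of every hyperbolic hemicycle of a quadratic system, including the resonant case left open by Marín and Villadelprat. When the hemicycle surrounds a centre, we show that the centre, the period annulus and the hemicycle *together* have cyclicity two, except on an explicit triangle of reversible systems, where the cyclicity is at least three. This proves the "cyclicity two" part of Iliev's conjecture for these reversible centres. It also settles the non-reversible Lotka–Volterra centres with complex invariant lines.

## 1. Introduction

A *hyperbolic hemicycle* is a polycycle in the Poincaré disc, formed by an invariant line and half of the equator, whose only singular points are two hyperbolic saddles at infinity. All cyclicities below refer to arbitrary quadratic perturbations.

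### Previous results

Marín and Villadelprat [MV] studied the reversible family
$$\dot x=\tfrac{b-2}{4}+(1-b)y+ax^2+by^2,\qquad \dot y=-2xy,\qquad (a,b)\in(-2,0)\times(0,2).\tag{1}$$
Each half-plane contains a centre whose period annulus is bounded by a hemicycle. They proved the following.

- For $a\ne-1$, each hemicycle has cyclicity 2. The simultaneous cyclicity is 3 if $a+1\le|b-1|$, and 2 otherwise.
- For $a=-1$, these cyclicities are at least 2 and at least 3, respectively.
- An alien bifurcation occurs at three values of $(a,b)$.

For the upper open annulus of (1), Iliev [I] conjectured cyclicity 2 when $3a+5b+2>0$, and 3 in the remaining triangle. The sharp upper bounds I know in this square concern single systems or one-parameter families; see [CLP, Liu, PFL, FG, CLSW]. Żołądek [Ż] proved cyclicity 2 for Lotka–Volterra annuli with real invariant lines. Meng and Zhao [MZ] recently settled the class $Q_4$, and they record the reversible and Lotka–Volterra classes as open in general.

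### New results

Every quadratic system with a hyperbolic hemicycle is equivalent to a member with $\varepsilon=0$ of the family
$$X_\mu:\quad \dot x=-qx^2+2(q\alpha-p\beta y)x+P(y),\qquad \dot y=-\varepsilon-xy.\tag{2}$$
Here $\mu=(q,\alpha,\beta,\gamma,\varepsilon)$, $0<q<1$, $p=1-q$, and
$$P(y)=p(1+\beta^2)y^2+\gamma y-q(1+\alpha^2).$$
Put
$$d=p-q,\qquad c_\pm=\pm\gamma-d(1+\alpha^2),\qquad n(x)=(x-\alpha)^2+1.$$
Let $\Gamma_\pm$ be the boundary of the half-disc $\pm y>0$. Family (1) is the case $\alpha=\beta=\varepsilon=0$, with $q=-a/2$. In that case $c_+$ has the sign of $-(a+b)$, and $c_-$ has the sign of $-(a+2-b)$.

**Theorem A (all hemicycles).** Let $\varepsilon=0$.

1. The cyclicity of $\Gamma_\pm$ is 2 if $\alpha=\pm\beta$, and 1 otherwise.
2. The simultaneous cyclicity of $\{\Gamma_+,\Gamma_-\}$ is 3 if $\alpha=\beta,\ c_+\ge0$, or if $\alpha=-\beta,\ c_-\ge0$. It is 1 if $|\alpha|>|\beta|$, and 2 in all other cases.
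3. In (1), an alien bifurcation occurs if and only if $a+1=|b-1|$.

As in [MV, Definition 1.8], *alien* means that the simultaneous cyclicity exceeds the number of cycles that can bifurcate from compact subsets of the two annuli arbitrarily near their outer boundaries.

**Theorem B (centre, annulus and hemicycle together).** Let $\varepsilon=0$. The singular point in $y>0$ is a centre exactly when $\alpha=\beta$ and $\alpha c_+=0$. In that case the closed upper half-disc and the open period annulus both have cyclicity exactly 2, unless $\alpha=0$ and $3a+5b+2\le0$. In the excepted case the closed half-disc has cyclicity at least 3.

The centres with $\alpha\neq0$ are the non-reversible Lotka–Volterra centres with complex invariant lines.

**Theorem C (the whole plane).** Suppose $3a+5\min(b,2-b)+2>0$. The maximal total number of limit cycles of quadratic systems in a sufficiently small neighbourhood of (1) is 3 if $a+1\le|b-1|$, and 2 otherwise. Near a centre of Theorem B with $\alpha\ne0$, it is 3.

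The value 1 in Theorem A(1) is the classical generic case (cf. [DRR]). Theorem A adds to [MV] the resonant line $a=-1$, all non-reversible systems, and the complete alien locus. Theorem C includes the isochronous system $(a,b)=(-1,1)$, for which [FG] bounded only the cycles that stay in a compact set. I do not prove the conjectured upper bound 3 in the triangle excepted in Theorem B.

## 2. Normal form and displacement

Suppose a quadratic system has a hyperbolic hemicycle along $y=0$. Then $\dot y=y\,l(x,y)$ with $l$ affine. Let $k$ be the coefficient of $x^2$ in $\dot x$. The eigenvalues at the end of the line are $-k$ and $l_x-k$, so $l_x\ne0$. Taking $-l$ as the new $x$ gives $\dot y=-xy$ and $k=-q\in(-1,0)$.

There are no other singular points on the line or the equator. So we can rescale $x$, $y$ and time to make $\dot x|_{y=0}=-qn(x)$, and to make the quadratic part of $\dot x+x^2$ equal to $p((x-\beta y)^2+y^2)$. This gives (2) with $\varepsilon=0$. For (1) one finds $d=a+1$ and
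$$\gamma/\sqrt{1-d^2}=(1-b)/\sqrt{1-(1-b)^2},$$
which gives the stated signs of $c_\pm$.

For a nearby quadratic system, a small rotation removes the $x^2$ term of $\dot y$, and a small translation removes its $x$ term. The same steps then give (2). It therefore suffices to study $\mu$ near a point $\mu_0$ with $\varepsilon_0=0$.

The reflection $y\mapsto-y$ changes the signs of $\beta,\gamma,\varepsilon$ and exchanges $c_+$ with $c_-$. We also have
$$\operatorname{div}\big(|y|^{-2q-1}X_\mu\big)=|y|^{-2q-1}\frac{Q(y)}y,\qquad Q=(2q+1)\varepsilon+2q\alpha y-2p\beta y^2.\tag{3}$$

For $\varepsilon=0$ the singular points are $(\alpha\pm i,0)$ and the two points $(0,y)$ with $P(y)=0$. The latter have non-real eigenvalues, because
$$(q\alpha-p\beta y)^2<q(1+\alpha^2)+p(1+\beta^2)y^2=yP'(y).$$
So nearby systems have exactly one real singular point in each half-plane. No periodic orbit meets $y=0$.

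Let $(x_\mu,y_\mu)$ be the upper singular point. Follow the orbit of $(x_\mu,y_\mu+r)$ forwards and backwards until it meets $x=x_\mu$ again, at heights $y^f$ and $y^b$. Put
$$D(r;\mu)=y^b-y^f,\qquad s=1/r.$$
For $\varepsilon=0$ this is defined for all $r>0$, by the Poincaré–Bendixson theorem. The function $D$ is analytic, and polar coordinates extend it analytically across $r=0$. Its isolated positive zeros correspond to the limit cycles in $y>0$.

## 3. Proof of Theorem A

Both saddles have hyperbolicity ratio $\lambda=p/q$. Put
$$(e_1,e_2,e_3)=(0,\ \lambda_0,\ \lambda_0+\min(1,\lambda_0)).$$
We use two published results.

**Dulac maps** ([MV, Proposition A.4 and Lemma A.6]). Each of $y^f,y^b$ has the form
$$A_1+A_2s^\lambda+A_3m(s)+A_4s^{\lambda+1}+R,\tag{4}$$
with coefficients smooth in $\mu$. Here:

- $A_1$ is the height of the separatrix, and $A_2>0$.
- $m=s^{\lambda+1}$ if $\lambda_0>1$, and $m=s^{2\lambda}$ if $\lambda_0<1$. In both cases $A_4=0$.
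- $m=s^{\lambda+1}\omega$ with $\omega=\int_s^1u^{\lambda-2}du$ if $\lambda_0=1$.
- For some $\eta>0$, each derivative $(s\partial_s)^j\partial_\mu^kR$ is $O(s^{e_3+\eta})$, uniformly near $\mu_0$.

**Leading coefficient** ([MV, Theorem 2.1], following [GMM]). For $\varepsilon=0$, the coefficient of $s^\lambda$ in $D$ is a smooth positive multiple of
$$\frac1q\int_{\mathbb R}\Big(\frac{x}{(x-\alpha)^2+1}-\frac{x}{(x-\beta)^2+1}\Big)dx=\frac{\pi(\alpha-\beta)}q.$$

As in [MV], we divide $D$ by the centre conditions.

**Proposition 1.** Put $\nu=(\varepsilon,\alpha-\beta,\alpha c_+)$. If $\alpha_0=\beta_0$, then
$$D=\nu_1g_1+\nu_2g_2+\nu_3g_3$$
with analytic $g_i$. For small $s$ and $\mu$ near $\mu_0$, the $g_i$ are positive, $\sigma=g_2/g_1$ increases with $s$, and $g_3/g_1=\psi(\sigma)$ with $\psi',\psi''>0$. Moreover $\sigma,\psi,\psi'\to0$ as $s\to0$, uniformly in $\mu$. If $\alpha_0\ne\beta_0$, the same holds without the third term.

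*Proof.* **Breaking the connection.** At $\varepsilon=0$, the $\varepsilon$-derivative $u(x)$ of a separatrix solves $u'=(1+xu)/(qn)$, and it is bounded towards its saddle. So $u(x)\exp(-\int_0^x x\,dx/(qn))$ is strictly increasing and tends to 0 at that saddle. Hence $u(0)<0$ for the right saddle and $u(0)>0$ for the left one. The constant term of $D$ is therefore a positive multiple of $\varepsilon$.

**An exact formula.** Let $\varepsilon=0$, $\alpha=\beta$ and $c=c_+$. In the coordinate $\xi=x/(1+y)$,
$$\dot\xi=(py-q)\,n(\xi)+\frac{cy}{1+y},\qquad \dot y=-\xi y(1+y).\tag{5}$$
Put $\theta=\int_0^\xi d\xi/n$ and $\mathcal H=y^{-2q}(1+y)^2n(\xi)e^{2\alpha\theta}$. Along orbits,
$$d\mathcal H=-2c\,e^{2\alpha\theta}y^{-2q}dy,$$
while $\partial_y\mathcal H(0,y)=2y^{-2q-1}(P-cy)$. Integrate along the forward arc, where $\theta>0$, and along the backward arc, where $\theta<0$. Subtraction gives
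$$-\int_{y^f}^{y^b}y^{-2q-1}P\,dy=\alpha c\,\mathcal J,\qquad 
\mathcal J=\sum_{\text{two arcs}}\int\Big|\frac{e^{2\alpha\theta}-1}{\alpha}\Big|\,y^{-2q}|dy|.$$
The quotient means $2\theta$ when $\alpha=0$. Thus $D=\alpha c\,g_3$, where $g_3=\mathcal J/\mathcal A>0$ and $\mathcal A$ is the mean of $-y^{-2q-1}P$ between $y^f$ and $y^b$. Together with the leading coefficient, this proves the centre criterion of Theorem B.

Fix the parameters and let $s\to0$. Then $y^f,y^b\asymp s^\lambda$ and $\mathcal A\asymp s^{-\lambda-2p}$. Along both arcs $\mathcal H\asymp s^{-2p}$, because its variation is $O(\int_{s^\lambda}^{1/s}y^{-2q}dy)=o(s^{-2p})$. Hence $n(\xi)\asymp s^{-2p}y^{2q}(1+y)^{-2}$. For a large constant $k$, it follows that $|\xi|\ge1$ when $ks^\lambda\le y\le1/(ks)$. Therefore
$$g_3\asymp s^{\lambda+2p}\int_{s^\lambda}^{1/s}y^{-2q}dy.$$
At $\mu_0$ the right side is $\asymp m(s)$, including when $\lambda_0=1$.

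**Division.** Use $(q,\alpha,c,\nu_2,\varepsilon)$ as parameters, and set
$$g_1=\frac{D-D|_{\varepsilon=0}}{\varepsilon},\qquad
g_2=\frac{D|_{\varepsilon=0}-D|_{\varepsilon=\nu_2=0}}{\nu_2},\qquad
g_3=\frac{D|_{\varepsilon=\nu_2=0}}{\alpha c}.$$
If $\alpha_0\ne\beta_0$, take $g_2=D|_{\varepsilon=0}/\nu_2$ instead.

Division by a vanishing parameter amounts to averaging a parameter derivative at fixed $q$, so it preserves the form (4). By the preceding steps, $g_1,g_2,g_3$ begin with $1,s^\lambda,m$ respectively, and the leading coefficients are positive at $\mu_0$.

When $\lambda_0=1$, we have $s\partial_s\omega=(\lambda-1)\omega-1$, and $\omega\to\infty$ as $(s,\mu)\to(0,\mu_0)$. So in all cases
$$(s\partial_s)^jg_i/g_i\to e_i^{\,j}\qquad(j=1,2)$$
in this limit. Consequently $\psi'\sim e_3g_3/(e_2g_2)$ and $s\partial_s\log\psi'\to e_3-e_2>0$. The assertions follow. ∎

Call a zero of $D$ *small* if $s$ is small. Let $\nu\ne0$ and apply Rolle's theorem to $\nu_1+\nu_2\sigma+\nu_3\psi(\sigma)$. There are at most two small zeros. One small zero forces $\nu_1=o(|\nu|)$. Two force
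$$\nu_1\nu_2<0,\qquad \nu_2\nu_3<0,\qquad \nu_1=o(\nu_2),\qquad \nu_2=o(\nu_3).\tag{6}$$
Conversely, alternating signs with $|\nu_1|\ll|\nu_2|\ll|\nu_3|$ give two small simple zeros. If the third term is absent, there is at most one small zero, and for small $\varepsilon$ it exists exactly when $\nu_1\nu_2<0$. This proves **A(1)**.

**Proof of A(2).** By reflection, the lower displacement is
$$\tilde D=-\varepsilon\tilde g_1+(\alpha+\beta)\tilde g_2+\alpha c_-\tilde g_3,$$
with the last term absent if $\alpha_0\ne-\beta_0$.

If $|\alpha_0|\ne|\beta_0|$, both hemicycles produce a cycle exactly when $\varepsilon(\alpha-\beta)<0<\varepsilon(\alpha+\beta)$. This is possible exactly when $|\alpha_0|<|\beta_0|$.

Otherwise the simultaneous cyclicity is at least 2. Suppose $D$ has two small zeros; the case of $\tilde D$ is symmetric. By (6), $\varepsilon\alpha c_+>0$ and $\alpha+\beta\sim2\alpha$. So $\tilde D/\tilde g_1$ starts at $-\varepsilon$, and its derivative has the sign of $\alpha$. It has at most one small zero, and it has one only if $\varepsilon\alpha>0$, that is, only if $c_+(\mu)>0$. Thus the total is at most 3, and 3 requires $c_+(\mu_0)\ge0$.

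Conversely, let $\alpha_0=\beta_0$ and $c_+(\mu_0)\ge0$. First arrange $\alpha=\beta\ne0$ and $c_+>0$. Then choose $\nu_2$ and $\nu_1$ successively, very small and with alternating signs. This gives three cycles. ∎

We record one more consequence of Proposition 1.

**(S)** If $\nu(\mu_0)=0$, then $\nu$ maps every neighbourhood of $\mu_0$ onto a neighbourhood of 0. Take $\nu(\mu)=\delta\nu^*$ with $\delta\to0^+$. Each sign change of $\sum\nu_i^*g_i(\cdot;\mu_0)$ then produces a limit cycle from the open annulus.

**Proof of A(3).** Let $N$ be the number of cycles obtainable from compact subsets of the annuli arbitrarily near $\Gamma_\pm$. By (S), $N\ge2$. So there is no alien bifurcation when $c_+,c_-<0$.

If $c_+>0$, apply (S) with alternating signs and $|\nu_1^*|\ll|\nu_2^*|\ll|\nu_3^*|$. The limit of $\tilde D/\delta$ also has a small simple zero, so $N=3$. The case $c_->0$ is symmetric.

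There remains $\max(c_+,c_-)=0$, that is, $a+1=|b-1|$. Here the simultaneous cyclicity is 3. Suppose $N=3$, with two upper cycles, say. The proof of A(2) gives $c_+(\mu_0)=0$. By (6), both $\varepsilon$ and $\alpha-\beta$ are then $o(\alpha)$ as $\mu\to\mu_0$. So $\tilde D/\alpha\to2\tilde g_2+c_-\tilde g_3>0$ on compact sets of small $s>0$. This excludes the lower cycle, and $N=2$. ∎

## 4. Two lemmas

Let $X_{\mu_0}$ have a centre in $y>0$. Sections 5 and 6 give a first integral $H$ with a nondegenerate minimum 0 at the centre and with ovals $H=t$, $0<t<\infty$. Define
$$M_i(t)=|H_y(0,y^f)|\,g_i(r;\mu_0),\qquad \mathcal M=\langle M_1,M_2,M_3\rangle.$$
This space has dimension 3 by Proposition 1.

By the Poincaré–Pontryagin formula, $|H_y|\,\partial_\mu D$ is the *Melnikov function*: the time integral of $(\partial_\mu X_\mu)(H)$ over the oval. So $M_1$ and $M_2$ are the Melnikov functions of $\partial_\varepsilon$ and $-\partial_\beta$. If $\alpha_0\ne0$, that of $\partial_\gamma$ is $\alpha_0M_3$. If $\alpha_0=0$, that of $\partial_\alpha+\partial_\beta$ is $c_+M_3$.

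We write $W$ for a Wronskian.

**Lemma 2.** Suppose $\mathcal M$ has a basis $f_1,f_2,f_3$, analytic on $[0,\infty)$, such that:

1. $f_j$ has a zero of order exactly $j$ at 0;
2. $f_1$, $W(f_1,f_2)$ and $W(f_1,f_2,f_3)$ do not vanish on $(0,\infty)$;
3. $f_1\notin\langle M_2,M_3\rangle$ and $M_3\notin\langle f_1,f_2\rangle$.

Then the closed half-disc and the open annulus both have cyclicity 2.

*Proof.* The lower bounds follow from (S).

By conditions 1 and 2, $X=f_2/f_1$ is a coordinate on $[0,\infty)$. By condition 3 and Proposition 1, near $t=\infty$ it is a $C^1$ function of $\sigma$ with nonzero derivative at $\sigma=0$. So for $0\ne M\in\mathcal M$, the quotient $M/f_1$ is a $C^1$ function of $X$ on a compact interval. It is either affine or has nowhere vanishing second derivative in the interior. Hence it has at most two zeros, where a zero with vanishing derivative counts twice. It has no triple zero at finite $t$, by conditions 1 and 2.

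Suppose that $\mu_k\to\mu_0$ and each $X_{\mu_k}$ has three upper limit cycles. Pass to a subsequence along which their coordinates $r$ converge in $[0,\infty]$ and $\nu/|\nu|\to\nu^*$. Put $M=\sum\nu_i^*M_i$. Then $D/|\nu|\to M/|H_y|$ locally, with all derivatives, including at $r=0$.

We claim that if $j$ of the coordinates have a common limit, then $M/f_1$ vanishes there to order at least $j$.

- At an interior point this is Rolle's theorem.
- At $r=0$, each cycle also gives a negative zero of $D$, so $D$ has $2j+1$ zeros tending to 0. Since $|H_y|\asymp r$ and $t\asymp r^2$, we get $M=O(t^{j+1})$.
- At $r=\infty$, Section 3 gives $j\le2$ and $\nu_1^*=\dots=\nu_j^*=0$.

This gives three zeros, a contradiction. ∎

The next lemma is in the spirit of the criteria of [LZ, GMV, LX]. Write $(C*\Phi)(t)=\int_0^tC(t-u)\Phi(u)\,du$. All functions are smooth on $(0,\infty)$ and integrable at 0.

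**Lemma 3.** Suppose $C^{(j)}(t)=O(t^{-1/2-j})$ as $t\to0$, for $j\le2$.

(a) Let $C>0$, $C'<0$, $\Phi_1>0$ and $m_i=C*\Phi_i$, and suppose $m_1'\ge0$. If $\Phi_2/\Phi_1$ is strictly decreasing, then $(m_2/m_1)'<0$. If it is strictly increasing, then $(m_2/m_1)'>0$.

(b) Fix $t>0$. Let $\Psi$ be positive on $(0,t)$, with $\Psi(t)=\Psi'(t)=0$. Suppose $W(m_1,m_2)(t)\ne0$. Let $N$ be the monic second-order operator with constant coefficients such that $Nm_1(t)=Nm_2(t)=0$. If $NC>0$ on $(0,t)$, then $W(m_1,m_2,C*\Psi)(t)\ne0$.

*Proof.* If $\Phi$ vanishes to order at least $k\le2$ at $t$, then
$$(C*\Phi)^{(j)}(t)=\int_0^tC^{(j)}(t-u)\Phi(u)\,du\qquad(j\le k).$$
To see this, split $\Phi$ with a cutoff. The part supported away from $t$ is immediate. For the part supported near $t$, put the derivatives on $\Phi$ and integrate by parts; the boundary terms vanish.

For (a), it suffices to treat the decreasing case. Subtract a multiple of $\Phi_1$ so that $\Phi_2(t)=0$ and $\Phi_2>0$ on $(0,t)$. Then $m_2(t)>0>m_2'(t)$, so $W(m_1,m_2)(t)<0$.

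For (b), the Wronskian equals $W(m_1,m_2)(t)\int_0^t(NC)(t-u)\Psi(u)\,du$. ∎

## 5. Proof of Theorem B: reversible centres

Let $\alpha_0=\beta_0=0$, and let $y_0$ be the positive root of $P$. Take
$$H=\tfrac12y^{-2q}x^2+V(y),\qquad V'=y^{-2q-1}P,\qquad V(y_0)=0.$$
Let $y_-<y_+$ solve $V=t$, and write $[g]=g(y_+)-g(y_-)$. By (3) and Green's formula, the Melnikov function in the direction $(\alpha,\beta,\varepsilon)$ is
$$M_Q=\iint_{H<t}y^{-2q-2}Q\,dx\,dy=C*\Phi_Q,\qquad C=\sqrt{2/t},\qquad \Phi_Q=\int_{y_-}^{y_+}y^{-q-2}Q\,dy.$$

### 5.1. Reduction to a plane curve

For $Q=y^2,y,1$, the function $\Phi_Q$ is a positive multiple of
$$\Phi_0=[y^p],\qquad \Phi_1=-[y^{-q}],\qquad \Phi_2=-[y^{-1-q}],$$
respectively. Write $y_\pm=\bar y e^{\pm\tau}$, and put
$$S=\frac{d\sinh\tau}{\sinh d\tau},\quad E=\frac{S+d}2,\quad F=\frac{S-d}2,\quad Z=\frac{\sinh^2\tau}{\sinh^2q\tau},\quad G=Z-1.$$
For $d=0$ we take the limit. The function $S$ increases from 1, so $E,F>0$. We regard $G$ as a function of $E$.

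Let $w=\Phi_1/\Phi_0=\sinh q\tau/(\bar y\sinh p\tau)$. Since $\sinh p\tau\,\sinh(1+q)\tau=\sinh^2\tau-\sinh^2q\tau$, we have
$$f:=\Phi_2/\Phi_0=w^2G.$$
The equation $[V]=0$ reads
$$\bar y\sinh2p\tau+2\gamma\frac{\sinh d\tau}{d}-\bar y^{-1}\sinh2q\tau=0.$$
It is equivalent to
$$Ew^2-\gamma w-F=0,\qquad\text{that is,}\qquad E(w^2-1)=\gamma w-d.\tag{7}$$
Hence $w-1=c_+v$, where $v=w/(Ew+F)>0$. With $R=Ew^2+F$,
$$\frac{dw}{dE}=-\frac{w(w^2-1)}{R},\qquad \frac{dv}{dE}=-\frac{w(w+1)v}{R}<0.\tag{8}$$

We have $c_+M_3=2C*(\Phi_1-\Phi_0)$, so $M_3=2C*(v\Phi_0)$. By continuity in $\gamma$, this also holds when $c_+=0$. Thus $M_2,M_3,M_1$ are positive multiples of the convolutions of $C$ with $\Phi_0,\ v\Phi_0,\ f\Phi_0$, respectively.

For $c_+\ne0$, regard $E$ as a function of $w$. By (7),
$$(w^2E)''=E''=2(R+S)/(w^2-1)^2.$$
Therefore
$$(w^2-1)^2\frac{d^2f}{dw^2}=2(G-EG_E)(w^2-1)^2+2(R+S)G_E+R^2G_{EE}=\frac{2G_ER^2}{S}\,\Theta,\tag{9}$$
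where
$$\Theta=e+(1-\kappa)(2-\kappa)-L\kappa^2,$$
$$\kappa=1-\frac SR,\qquad e=\frac{SG_{EE}}{2G_E},\qquad L=\frac{S(EG_E-G)}{E^2G_E}.$$
It follows that
$$\frac{d^2f}{dv^2}=\frac{2G_ER^2}{Sv^2(w+1)^2}\,\Theta.$$
This too extends to $c_+=0$.

### 5.2. Convexity

Put $\rho=d\log Z/d\log S>0$. Then
$$G_E=2Z\rho/S,\qquad e=\rho-1+\frac{d\log\rho}{d\log S},\qquad \rho|_{\tau=0}=\frac{1+q}{2q}.$$

**Lemma 4.** If $q\le\frac13$, then $\rho\ge2$ and $e\ge\rho-1$. If $q>\frac13$, then $\rho<2$ and
$$\frac{d\log\rho}{d\log S}\ge-\frac{2-\rho}5,\qquad L\le1,$$
with equality in both at $\tau=0$.

*Proof.* For $0\le z\le1$ let
$$\varphi(z)=\sqrt z\coth(\sqrt z\,\tau)=\frac1\tau+\sum_{j\ge1}\frac{2z\tau}{z\tau^2+j^2\pi^2}.\tag{10}$$
This is increasing and concave in $z$. A dot will denote $\partial_\tau$. For $z<1$ put
$$\delta=\varphi(1)-\varphi(z),\qquad \ell=\dot\delta/\delta,\qquad A=\partial_z\varphi,\qquad B=-\partial_z\ell.$$
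Then
$$\rho=\frac{2\delta(q^2)}{\delta(d^2)},\qquad \frac{d\log\rho}{d\log S}=-\frac1{\delta(d^2)}\int_{d^2}^{q^2}B\,dz.\tag{11}$$

By (10), $0<A\le\tau/3$, and $A/\tau$ is nonincreasing in $\tau$, strictly so for $z>0$. Since $\delta=\int_z^1A$, this gives $\ell<1/\tau$. From $\dot\varphi=z-\varphi^2$ we obtain
$$\dot\ell=\frac2{\sinh^2\tau}-\ell^2-2\ell\varphi,\qquad \dot A=1-2\varphi A.$$
The first equation excludes a first zero of $\ell$, so $\ell>0$. Differentiating it in $z$ gives
$$\big(\partial_\tau+2\ell+2\varphi\big)B=2\ell A>0,$$
$$\big(\partial_\tau+2\ell+2\varphi\big)\big(\tfrac25A-B\big)=\tfrac25(1-3\ell A)>0.$$
As $\tau\to0$, we have $A\sim\tau/3$ and $B\sim2\tau/15$. So $B$ and $\frac25A-B$ both start at 0, and each increases wherever it is nonpositive. Hence
$$0<B<\tfrac25A.$$

If $q\le\frac13$, then $q^2\le d^2$, and (11) gives the claims. If $q>\frac13$, then $d^2<q^2$, and the bound follows from (11) and $\int_{d^2}^{q^2}A\,dz=\delta(d^2)(1-\rho/2)$.

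Finally, $L\le1$ is equivalent to $EFG_E\le SG$, that is, to
$$\frac{\varphi(1)-\varphi(q^2)}{\varphi(1)-\varphi(d^2)}\le\frac{\sinh^2\tau-\sinh^2q\tau}{\sinh^2\tau-\sinh^2d\tau}.$$
The number $(1-q^2)/(1-d^2)$ lies between the two sides, because $\varphi$ is concave and $\sinh^2(\sqrt z\tau)$ is convex in $z$. Both sides tend to this number as $\tau\to0$. ∎

**Lemma 5.** If $3a+5b+2>0$, then $\Theta>0$ for all $\tau\ge0$. If $3a+5b+2<0$, then $\Theta(0)<0$.

*Proof.* First let $q\le\frac13$, which forces $3a+5b+2>0$. The middle expression in (9) equals
$$(2G-2EG_E+E^2G_{EE})w^4+(6EG_E-4G+2EFG_{EE})w^2+(2G+4FG_E+F^2G_{EE}).$$
We have $G_{EE}>0$ and $EG_E\ge2Z$, so the last two coefficients are positive. Put $\chi=2E/S=1+d/S>1$. Using $\rho\ge2$, the first coefficient is at least
$$2Z-2+Z\rho\big((\rho-1)\chi^2-2\chi\big)\ \ge\ 2Z(\chi-1)^2-2=2\,\frac{\sinh^2d\tau}{\sinh^2q\tau}-2\ \ge\ 0.$$

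Now let $q>\frac13$, and put $k=(2\rho+1)/5\in(0,1)$. Lemma 4 gives
$$\Theta\ge e+2-3\kappa\ge3(k-\kappa),$$
with equality at $\tau=0$. At that point $w=q/(py_0)$. Comparing the roots of $P$ with the two centres of (1) gives $q/(py_0^2)=(2-b)/b$. So $\kappa(0)=1-b/(2q)$, and
$$\Theta(0)=\frac{3(3a+5b+2)}{10q}.$$

Assume this is positive. The inequality $\kappa<k$ is equivalent to
$$E(w^2-1)=\gamma w-d<\frac{Sk}{1-k}.$$
By Lemma 4, the logarithmic derivative of the right side with respect to $\log S$ is at least $1-\rho/(2\rho+1)>0$. So the right side increases from $(2q+1)/(3q-1)>1$.

The left side is nonpositive if $c_+\le0$, and it is less than 1 if $\gamma\le0$. In the remaining case it decreases, by (8), and the inequality holds at $\tau=0$. So it holds for all $\tau$. ∎

### 5.3. Conclusion

Take $Q_\circ=yP/(y-y_0)$ and $Q_*=-P$. Let $\Phi_\circ,\Phi_*$ be the corresponding functions $\Phi_Q$, and $m_\circ,m_*$ the corresponding functions $M_Q$. Since $\Phi_Q'=[y^{-p}Q/P]$,
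$$\Phi_\circ'=\frac{y_+^q}{y_+-y_0}+\frac{y_-^q}{y_0-y_-},\qquad \Phi_*'=y_-^{-p}-y_+^{-p}.$$
The first is positive and decreasing in $t$, term by term. The second increases from 0. So $m_*,m_*',m_*''>0$. Also $\Phi_\circ'/\Phi_*'$ is strictly decreasing, and hence so is $\Phi_\circ/\Phi_*$. Two applications of Lemma 3(a) give
$$W(m_*,m_\circ)<0,\qquad W(m_*',m_\circ')<0.$$
The operator annihilating $m_*$ and $m_\circ$ at $t$ is $N=\partial^2-k_1\partial+k_0$, where
$$k_0=\frac{W(m_*',m_\circ')}{W(m_*,m_\circ)}>0,\qquad k_1=\frac{m_*''+k_0m_*}{m_*'}>0.$$
Hence $NC>0$.

**The case $3a+5b+2>0$.** We verify Lemma 2 with $f_1=m_\circ+m_*$ and $f_2=m_*$.

By Lemma 5, $f$ is strictly convex in $v$. Subtract from $f$ its tangent line at $v(t)$ and multiply by $\Phi_0$. This gives a function $\Psi$ as in Lemma 3(b), so condition 2 holds.

Near $t=0$, $\Phi_0/\sqrt t$ is analytic and positive, and $v$ is an analytic coordinate. Convolution with $C$ sends $t^{j-1/2}$ to a positive multiple of $t^j$. So $f_1$ and $f_2$ have orders 1 and 2. Since $\Theta(0)\ne0$, some element of $\mathcal M$ has order 3. This is condition 1.

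Finally,
$$M_Q=\varepsilon M_1+(\alpha-\beta)M_2+\alpha c_+M_3.$$
Since $(Q_\circ+Q_*)(0)\ne0$, we have $f_1\notin\langle M_2,M_3\rangle$. If $M_Q=M_3$, then $Q$ is a nonzero multiple of $y(q-py)$. This does not vanish at the negative root of $P$, whereas $Q_\circ$ and $Q_*$ do. This is condition 3.

**The case $3a+5b+2\le0$.** For large $t$, the sign of $W(M_1,M_2,M_3)$ is independent of $(a,b)$, by Proposition 1. For small $t$ and $\Theta(0)\neq0$, it is a fixed sign times that of $\Theta(0)$. The two signs agree when $\Theta(0)>0$, so they differ when $\Theta(0)<0$.

In the latter case $M_3/f_1$, as a function of the coordinate $f_2/f_1$, changes convexity. Some line crosses its graph three times, and (S) gives three limit cycles. Points with $3a+5b+2=0$ are limits of such parameters, so the closed half-disc has cyclicity at least 3 there too. ∎

## 6. Proof of Theorem B: Lotka–Volterra centres

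Let $\alpha=\beta\ne0$ and $c_+=0$. System (5) has separated variables; such coordinates are also used in [LL]. Its first integral is $H=U(\xi)+V(y)$, where
$$U'=\frac{\xi}{n(\xi)},\qquad V'=\frac{py-q}{y(1+y)},\qquad \min U=\min V=0.$$

### 6.1. The Melnikov space

A hat denotes the Laplace transform in $t$, with variable $z$. Define positive functions $T_U,T_V$ by
$$\hat T_U=\int e^{-zU}\frac{d\xi}{n},\qquad \hat T_V=\int e^{-zV}\frac{dy}{y(1+y)}.$$
Then $T=T_U*T_V$ is the period function. The Melnikov function of a perturbation $Y$ has transform $\hat T\,\mathbb E(Y(H))$, where $\mathbb E$ is the average for the product of these two measures.

The $y$-density is proportional to $y^{qz-1}(1+y)^{-z-1}$. For large $z$, beta integrals give
$$\mathbb E\,y=\frac qp,\qquad \mathbb E\frac1y=\frac{pz+1}{qz-1},\qquad \mathbb E\frac y{1+y}=\frac{qz}{z+1}.$$
Let $a_j=\mathbb E(\xi^j/n)$. Integrating the derivatives of $e^{-zU}/n$ and $\xi e^{-zU}/n$ gives
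$$(z+2)a_1=2\alpha a_0,\qquad (z+2)a_2-2\alpha a_1=1.$$
Also $a_2-2\alpha a_1+(1+\alpha^2)a_0=1$. With $\Delta=(z+2)^2+\alpha^2z^2$, the solution is
$$a_0=\frac{(z+1)(z+2)}\Delta,\qquad a_1=\frac{2\alpha(z+1)}\Delta,\qquad a_2=\frac{(1+\alpha^2)(z+2)}\Delta.$$

In the original coordinates,
$$H_x=\frac{\xi}{n(1+y)},\qquad H_y=\frac{1-\xi^2/n}{1+y}-\frac qy.$$
The functions $M_1$, $M_2$ and $\alpha M_3$ correspond to $Y=-\partial_y$, $2p(xy-\alpha y^2)\partial_x$ and $y\partial_x$. Hence
$$\frac{\hat M_1}{\hat T}=(pz+1)\Big(\frac q{qz-1}-\frac{(1+\alpha^2)z+2-2\alpha^2}{\Delta}\Big),$$
$$\frac{\hat M_2}{\hat T}=\frac{2q(1+\alpha^2)(z+2)-4q\alpha^2(qz+1)}\Delta,\qquad \frac{\hat M_3}{\hat T}=\frac{2qz}\Delta.$$
In the first formula the terms of order $1/z$ in the bracket cancel. So each of the three expressions is a polynomial of degree at most 2 divided by $(z-1/q)\Delta$.

Define $K$ by $\hat K=\hat T/((z-1/q)\Delta)$. It is analytic on $[0,\infty)$, has a zero of order exactly 3 at 0, and
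$$\mathcal M=\langle K,K',K''\rangle.$$

Let $\mathcal E$ be the span of the functions $\int_{U<t}\xi^jn^{-2}d\xi$ for $j=0,1,2$. Their transforms are $a_j\hat T_U/z$. So $\mathcal E=\langle\int_0^tB,\ B,\ B'\rangle$, where $\hat B=\hat T_U/\Delta$. Consequently
$$\mathcal M=C*\mathcal E,\qquad C=T_V+q^{-1}e^{t/q}*T_V>0,\qquad C'-C/q=T_V'.\tag{12}$$

### 6.2. The space $\mathcal E$

Put $\xi=\alpha+\tan\zeta$, so that $U=\alpha\zeta-\log\cos\zeta+\text{const}$. The set $U<t$ is an interval $|\zeta-\phi|<h$. Here $h$ increases from 0 to $\pi/2$, and $\tan\phi\tan h=-\tanh\alpha h$.

The space $\mathcal E$ is spanned by the integrals of $1,\cos2\zeta,\sin2\zeta$ over this interval. Therefore
$$\mathcal E=\frac{\sin2h}{1+v^2}\,\big\langle v,\ v^2-1,\ (1+v^2)u\big\rangle,\qquad v=\tan h\,\coth|\alpha|h,\quad u=\frac{2h}{\sin2h}.\tag{13}$$

**Lemma 6.** The function $u$ is increasing and convex in $v$.

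*Proof.* Let $\eta=h\cot h\in(0,1)$, $m=1+u-2\eta>0$ and $\vartheta=h\,d/dh$. Then
$$\vartheta\eta=\eta(1-u),\qquad \vartheta u=um,\qquad \vartheta m=u^2-1+m.$$
So $\Lambda:=d(1/\eta)/du=(u-1)/(\eta um)>0$. With $k=2(1-\eta)/(u-1)$, we have $m=(u-1)(1+k)$, and
$$(1+k)\,\vartheta\log\Lambda=k+k^2-2\eta.$$

Write $\eta=1-\sum_{j\ge1}b_jh^{2j}$, where $b_j>0$. Then
$$\eta u+\eta=2\eta-\vartheta\eta=2+\sum(2j-2)b_jh^{2j}\ge2,$$
a known Wilker-type inequality. It says that $k\le\eta$, so $k+k^2-2\eta<0$. Hence $1/\eta$ is concave in $u$. Its reciprocal $\eta$ is therefore convex, and $h^2/\eta=u-\eta$ is concave.

By the partial fraction expansion (10), $h\coth|\alpha|h$ is a positive, increasing, concave function of $h^2$. It is thus an infimum of functions $k_0+k_1h^2$ with $k_0,k_1\ge0$. So
$$v=\eta^{-1}h\coth|\alpha|h=\inf\big(k_0/\eta+k_1(u-\eta)\big)$$
is concave in $u$. It has positive derivative, and the lemma follows. ∎

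With respect to $v$, the successive Wronskians of the three functions in brackets in (13) are
$$v,\qquad 1+v^2,\qquad (1+v^2)^2u_{vv}+2v(1+v^2)u_v+4u.$$
All are positive. So a nonzero element of $\mathcal E$ has at most two zeros in $(0,\infty)$, counted with multiplicity. In particular, for every $t>0$ the space $\mathcal E$ contains a function $\Psi$ as in Lemma 3(b).

### 6.3. Conclusion

Let $\chi_\pm=py_\pm-q$, where $V(y_\pm)=t$. Then
$$T_V=\sum_\pm\frac1{|\chi_\pm|},\qquad -T_V'=\sum_\pm\frac{(\chi_\pm+q)(\chi_\pm+1)}{p|\chi_\pm|^3}.$$
Each term of the last sum decreases as $|\chi_\pm|$ grows, both on $\chi>0$ and on $-q<\chi<0$. So $T_V'<0<T_V''$. Near 0, both $T_V$ and $C$ are $t^{-1/2}$ times an analytic function.

Put $J=K'-K/q=T_V*B$. We have
$$\hat B=\frac{a_0\hat T_U}{(z+1)(z+2)},\qquad z\hat J=\frac1q\Big(\hat T_V\,\mathbb E\frac y{1+y}\Big)\frac{a_0\hat T_U}{z+2}.$$
These are products of transforms of positive functions. So $B>0$ and $J'>0$, and hence $J,K,K',K''>0$.

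By the final value theorem, $\langle B,B'\rangle$ consists of the elements of $\mathcal E$ that tend to 0 at infinity. It is therefore spanned by the first two functions in (13), so $W(B,B')\ne0$. Since $B\asymp t^{3/2}$ at 0, the ratio $B'/B$ is decreasing. Lemma 3(a) with kernel $T_V$ gives $W(J,J')<0$. It follows that
$$\frac{K}{J}(t)=\int_0^te^{u/q}\,\frac{J(t-u)}{J(t)}\,du$$
has positive derivative. So $W(K,K')=W(K,J)<0$.

The operator annihilating $K$ and $K'$ at $t$ is
$$N(\partial)=(\partial-k_1)(\partial-1/q)+k_0,\qquad k_0=\frac{W(J,J')}{W(K,J)}>0,\quad k_1=\frac{J'+k_0K}{J}>0.$$
By (12),
$$NC=T_V''-k_1T_V'+k_0C>0.$$
Lemma 3(b) now gives $W(K,K',K'')\ne0$.

In Lemma 2 take $f_3=K$, $f_2=K'+K$ and $f_1=f_2'>0$. Condition 1 is clear. Condition 2 holds because
$$W(f_2,f_1)=N(-1)\,W(K,K'),\qquad N(-1)>0.$$
For condition 3, identify the function $R(\partial)K$ with the polynomial $R$. The polynomials of $M_2$ and $M_3$ vanish at $1/q$, while that of $f_1$, namely $z(z+1)$, does not. The polynomials of $f_1$ and $f_2$ vanish at $-1$, while that of $M_3$, namely $2z(qz-1)$, does not. This completes the proof of Theorem B. ∎

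## 7. Proof of Theorem C

All lower bounds follow from Theorem A(2).

**Centres with $\alpha\ne0$.** The lower focus $(0,-1)$ has trace $2\alpha\ne0$. By (3) and Dulac's criterion, there is no periodic orbit in $y<0$. So lower cycles of nearby systems come only from $\Gamma_-$, which has cyclicity 1. With Theorem B, the total is at most 3.

**Family (1).** Theorem B applies to both half-discs. A quadratic system with two foci has at most one limit cycle around one of them [Zh, Ze]. So the total is at most 3.

It remains to treat $a+1>|b-1|$, that is, $c_+,c_-<0$. By symmetry, it suffices to show that two upper cycles exclude every lower cycle.

Let $I_j=M_Q$ for $Q=y^{2-j}$. By (8), $w$ and $wG$ have positive derivatives. So $I_1/I_0$ and $I_2/I_1$ have positive derivatives on $[0,\infty)$. This follows from Lemma 3(a) for $t>0$, and from the Taylor coefficients at $t=0$.

Take $\mu_k\to\mu_0$ with two upper cycles, and pass to the limit as in Lemma 2. The limit is $M=q_0I_2+q_1I_1+q_2I_0$, where $q_0+q_1y+q_2y^2=\lim Q/|\nu|$. There are three cases.

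- *Neither cycle tends to $\Gamma_+$.* Then $M/I_1$ has two zeros on $[0,\infty)$, counted with multiplicity. Monotonicity of the ratios forces $q_0q_2>0$, and then $q_0q_1<0$.
- *Exactly one does.* Then $q_0=0$, and $q_1+q_2I_0/I_1$ has a zero in $[0,\infty)$. So $q_1q_2<0$, and the limit at infinity is nonzero with the sign of $q_1$. Thus $\nu_2^*q_1>0$. The cycle near $\Gamma_+$ forces $\varepsilon\nu_2<0$.
- *Both do.* Then (6) gives $\varepsilon\alpha c_+>0$ and $\beta\sim\alpha$.

In each case $\varepsilon\alpha<0<\alpha\beta$ for large $k$. So the polynomial $Q$ in (3) has no zero in $y<0$, and Dulac's criterion excludes lower cycles. ∎
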